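\documentclass[11pt]{amsart}
\usepackage{amssymb,amsmath}
\usepackage[margin=1.15in]{geometry}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{claim}[theorem]{Claim}
\newtheorem*{theoremA}{Theorem A}
\newtheorem*{theoremB}{Theorem B}
\newtheorem*{theoremC}{Theorem C}
\newtheorem*{theoremD}{Theorem D}
\newtheorem*{corollaryI}{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{convention}[theorem]{Convention}
\newtheorem{example}[theorem]{Example}
\newtheorem{question}[theorem]{Question}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\cO}{\mathcal O}
\newcommand{\ba}{\mathfrak a}
\newcommand{\bt}{\mathfrak t}
\newcommand{\fm}{\mathfrak m}
\newcommand{\bQ}{\mathbb Q}
\newcommand{\bZ}{\mathbb Z}
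\newcommand{\bF}{\mathbb F}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\Div}{div}
\DeclareMathOperator{\Supp}{Supp}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\ord}{ord}
\numberwithin{equation}{section}

\begin{document}

\title[Test ideals via \'etale covers]{Test ideals via \'etale covers: Branch Loci, Degrees and Global Sections}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Given a log $\bQ$-Gorenstein $F$-finite triple $(X,\Delta,\ba)$ of characteristic $p>0$, Schwede and Tucker found one alteration whose trace computes $\tau(X,\Delta,\ba^t)$ for every $t$. We show that it can be chosen of $p$-power degree and, at the same time, finite \'etale over any prescribed strongly $F$-regular affine open set avoiding $\Delta$ and $V(\ba)$. For a reduced hypersurface in a regular ring we determine exactly when the open set may meet the hypersurface; surprisingly, branching along its smooth locus is sometimes forced. We also obtain a version for global sections in dimension at least two, and show that neither the degree nor the Galois group can be bounded, even for surfaces.
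\end{abstract}
\maketitle

\section{Introduction}

Suppose that $X$ is a normal integral $F$-finite scheme of characteristic $p>0$, that $\Delta\ge 0$ is a $\bQ$-divisor with $K_X+\Delta$ $\bQ$-Cartier, and that $\ba\neq0$ is an ideal sheaf. Let us say that an alteration $\rho\colon W\to X$, with $W$ normal and $\ba\cO_W=\cO_W(-H)$ invertible, \emph{computes the test ideals} of $(X,\Delta,\ba)$ if
\begin{equation}\label{eq.computes}
\Tr_\rho\big(\rho_*\cO_W(\lceil K_W-\rho^*(K_X+\Delta)-tH\rceil)\big)=\tau(X,\Delta,\ba^t)\qquad\text{for all real }t\ge0 .
\end{equation}
Schwede and Tucker proved that such an alteration exists \cite[Theorem A and Section 7]{ST}, and every alteration dominating it then has the same property. In characteristic zero, a log resolution computes the multiplier ideals by the same formula.

A log resolution, however, has degree one, and it can be taken to be an isomorphism away from the singularities of $X$ and the supports of $\Delta$ and $\cO_X/\ba$. The alteration of \cite{ST} factors through a high power of Frobenius, so it is nowhere \'etale, and the prime factors of its degree are not controlled. For principal $\ba$ one can use a separable alteration \cite{BST,STZ}, but its branch divisor depends on auxiliary choices made during the proof. Later work has enlarged the class of schemes for which formulas of this kind hold: see \cite{CEMS} for finitely generated anti-canonical algebras, \cite{BMP} for mixed characteristic, and \cite{Ajit} for $\tau(X)$ with $X$ merely normal. Our aim is instead to control the alteration.

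\begin{theoremA}[Prescribed \'etale locus and $p$-power degree, Theorem \ref{thm.main}]
Suppose that $U\subseteq X$ is a nonempty affine open set disjoint from $\Supp\Delta$ and $V(\ba)$. The following are equivalent.
\begin{enumerate}
\item[(a)] $U$ is strongly $F$-regular (for instance, regular).
\item[(b)] Some alteration which is finite \'etale over $U$ computes the test ideals of $(X,\Delta,\ba)$.
\item[(c)] Some alteration which is finite \'etale over $U$, and whose degree is a power of $p$, computes the test ideals of $(X,\Delta,\ba)$.
\end{enumerate}
\end{theoremA}

For example, all the test ideals of a hypersurface in affine space are seen on a single finite \'etale cover of its complement. The alteration in Theorem A is in particular separable, as requested at the end of \cite[Section 7]{ST}. It is normal, but we do not claim that it is regular. If one gives up the prescribed open set, Temkin's $p$-alterations \cite{Tem} restore regularity. This yields a statement which in characteristic zero is exactly the definition of the multiplier ideal.

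\begin{corollaryI}[Corollary \ref{cor.regular}]
If $X$ is a variety over a perfect field of characteristic exponent $p$, there is a regular separable alteration of degree a power of $p$ which computes the multiplier ideals if $p=1$, and the test ideals if $p>1$.
\end{corollaryI}

A log resolution can even be chosen to leave the simple normal crossings locus untouched. One would therefore like to allow $U$ to meet $V(\ba)$ at such points. This turns out to be impossible in general, and for hypersurfaces we can identify the obstruction. It sits at the $F$-jumping numbers whose denominator is a power of $p$. Below, $J^{[1/p^b]}$ is the smallest ideal whose $p^b$th Frobenius power contains $J$.

\begin{theoremB}[Open sets meeting a hypersurface, Theorem \ref{thm.hyp}]
Suppose that $X=\Spec R$ is regular, $f,g\in R$ are nonzero, and $R/(g)$ is reduced. The ideals $\tau(g^t)$ are computed by an alteration which is finite \'etale over $U=D(f)$ if and only if $R_f/(g)$ is $F$-pure and
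\[
(g^{a-1}\bt)^{[1/p^b]}=(g^a)^{[1/p^b]}
\]
for every $F$-jumping number of $g$ of the form $a/p^b\in(0,1)$. Here $\bt$ is the smallest ideal which contains a power of $f$ and satisfies $(g^{p-1}\bt)^{[1/p]}\subseteq\bt$.
\end{theoremB}

For instance, no alteration computing the test ideals of the plane curve $x^p+y^{p+1}=0$ is \'etale over the generic point of that curve (Example \ref{ex.curve}). Although Theorem B concerns a principal ideal, its proof applies Theorem A to non-principal ones.

Our method also applies to the subspaces $P^0$ of global sections from \cite[Section 8]{ST}.

\begin{theoremC}[Global sections, Theorem \ref{thm.global}]
Suppose that $X$ is a projective variety of dimension at least two over a perfect field, and that $U$ satisfies the conditions of Theorem A. Let $\pi\colon Y\to X$ be the normalized blowup of $\ba$, with $\ba\cO_Y=\cO_Y(-G)$. Let $L$ be a Cartier divisor and $t\ge0$ a rational number such that $\pi^*(L-K_X-\Delta)-tG$ is ample. Then for some alteration $\rho\colon W\to X$ of $p$-power degree, finite \'etale over $U$,
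\[
P^0\big(X,\cO_X(L)\otimes\tau(X,\Delta,\ba^t)\big)=\Tr_\rho H^0\big(W,\cO_W(\lceil K_W+\rho^*(L-K_X-\Delta)-tH\rceil)\big).
\]
\end{theoremC}

For curves this fails, even if all separable covers are allowed (Remark \ref{rem.curves}).

Finally, we consider how much further Theorem A could be pushed. The affineness of $U$ cannot be dropped (Example \ref{ex.affine}). The function field extension in (b) can be made Galois by passing to a Galois closure. The next result shows that this is incompatible with (c), and that the power of $p$ in (c) cannot be bounded in terms of the dimension.

\begin{theoremD}[Degrees and Galois groups, Theorem \ref{thm.sharp}]
For every prime $p$ and every $r\ge1$, there is a surface pair $(X,\Delta)$ over a perfect field of characteristic $p$ with the following property. Every alteration computing $\tau(X,\Delta)$ has degree divisible by $p^r$, and the Galois group of its normal closure has $\GL_r(\bF_p)$ as a subquotient.
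\end{theoremD}

Several ideas in the proofs come from elsewhere. Killing a local cohomology class by solving an additive equation is the equational lemma of Hochster--Huneke and Huneke--Lyubeznik \cite{HH,HL}, made separable by Singh and Sannai--Singh \cite{Sin,SS}. The Noetherian induction on the support of a trace image is from \cite{BST}. Adding $p$th powers to obtain finite \'etale maps is a device used by Kedlaya and Achinger \cite{Ked,Ach}, and approximating $p$th roots by \'etale covers is familiar from perfectoid geometry, \textit{cf.} \cite{Sch,Bha}. The new ingredient here is Proposition \ref{prop.kill}, an equational lemma for top cohomology in which both the \'etale locus and the degree are controlled.

\section{Sketch of the method in a simple case}

This section is only motivation, and nothing later depends on it. Suppose that $(R,\fm)$ is an excellent normal local domain of dimension two with parameters $f,x$, and let $\eta\in H^2_\fm(R)$ be the class of $\alpha\in R[1/fx]$. Assume that $P(\eta)=0$ for a monic additive polynomial $P$ over $R$. Then $P(\alpha)=\beta+\beta'$ with $\beta\in R[1/f]$ and $\beta'\in R[1/x]$.

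The usual equational lemma adjoins solutions of $P(z)=\beta$ and $P(z')=\beta'$, which may ramify inside $D(f)$. Instead, let us solve only the first equation, and only approximately, by adjoining a root of
\[
(P(z)-\beta)^p=f^Nz .
\]
The normalization $S$ of $R$ in this extension is \'etale over $D(f)$, and $z\in S[1/f]$. If $N\gg0$, then $P(z)-\beta\in S$. Hence $P(\alpha-z)\in S[1/x]$, so $\alpha-z\in S[1/x]$ by normality, and $\eta$ vanishes in $H^2_\fm(S)$. Taking $P(z)=z^p$ shows that covers \'etale over $D(f)$ can do the work of Frobenius.

In general we must run this argument on a blowup, so we phrase it using the sheaf of polar parts along the complement of $U$. We also add a small constant to each equation to make it irreducible, which keeps the degree a power of $p$.

\section{Trace images and test modules}

\begin{convention}
As in \cite[Convention 3.1]{ST}, schemes are Noetherian, separated and $F$-finite, hence excellent, and have dualizing complexes satisfying $F^!\omega^\bullet\cong\omega^\bullet$. Alterations have normal integral source. The pullback of a $\bQ$-Cartier divisor is denoted by the same letter. For a $\bQ$- or $\mathbb R$-divisor $\Lambda$ on a normal integral scheme $W$, we write $\cO_W(\Lambda)=\cO_W(\lfloor\Lambda\rfloor)$ and
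\[
\omega_W[\Lambda]=\cO_W(K_W-\lfloor\Lambda\rfloor)=\mathcal Hom(\cO_W(\Lambda),\omega_W).
\]
The trace of the $e$-iterated Frobenius is $\Tr^e$, and we usually omit $F^e_*$ after it.
\end{convention}

For an alteration $\rho\colon W\to B$ of a normal scheme and an $\mathbb R$-Cartier divisor $\Lambda$ on $W$, set
\[
T(W/B,\Lambda)=\Tr_\rho(\rho_*\omega_W[\Lambda])\subseteq\omega_B\otimes K(B).
\]
This can only shrink if $\Lambda$ is increased or $W$ is replaced by a further alteration.

\begin{definition}
Suppose that $U\subseteq B$ is a nonempty affine open set. A \emph{$U$-alteration} is an alteration $W\to B$ which is finite \'etale over $U$. It is a \emph{$(U,p)$-alteration} if moreover its degree is a power of $p$. The preimage $U_W$ of $U$ is again affine, and we use the same two terms for alterations of $W$ which are finite \'etale over $U_W$. Both classes are closed under composition.
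\end{definition}

Given a triple $(X,\Delta,\ba)$ as in the introduction, $\pi\colon Y\to X$ always denotes the normalized blowup of $\ba$, with $\ba\cO_Y=\cO_Y(-G)$, and
\[
\Lambda_t=\pi^*(K_X+\Delta)+tG.
\]
Thus the left side of \eqref{eq.computes} is $T(W/X,\Lambda_t)$. We write $\tau(\omega_B,\Lambda)$ for the parameter test module of a $\bQ$-Cartier divisor $\Lambda$, so that $\tau(X,\Delta)=\tau(\omega_X,K_X+\Delta)$. We will use the following results.

\begin{enumerate}
\item[(T1)] \cite[Section 4]{ST} We have $\tau(\omega_B,\Lambda+D)=\tau(\omega_B,\Lambda)\otimes\cO_B(-D)$ for Cartier $D$. For a finite alteration $W\to B$, the trace maps $\tau(\omega_W,\Lambda)$ onto $\tau(\omega_B,\Lambda)$. In particular $\Tr^e\tau(\omega_B,p^e\Lambda)=\tau(\omega_B,\Lambda)$. Some finite alteration satisfies $T(W/B,\Lambda)=\tau(\omega_B,\Lambda)$.
\item[(T2)] \cite[Theorem 7.1, Remark 7.2]{ST} For every alteration $W\to Y$ and every $t\geq0$, we have $\tau(X,\Delta,\ba^t)\subseteq T(W/X,\Lambda_t)$.
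\item[(T3)] \cite[Lemma 6.1, Theorem 6.3]{ST} The function $t\mapsto\tau(X,\Delta,\ba^t)$ is right continuous, and its jumps form a discrete set of rational numbers. The same holds for $t\mapsto\tau(\omega_B,\Lambda+tD)$ when $D\geq0$ is Cartier.
\item[(T4)] \cite[Theorem 5.1]{ST} If $t>0$ is rational, then $\tau(X,\Delta,\ba^t)=\Tr^e\pi_*\tau(\omega_Y,p^e\Lambda_t)$ for infinitely many $e$.
\end{enumerate}

\section{Approximate roots via \'etale covers}

In this section $W$ is a normal integral scheme with function field $K$, and $U=\Spec A\subseteq W$ is a nonempty affine open set. We fix $\bQ$-Cartier $\bQ$-divisors $\Lambda,\Lambda'$ on $W$ whose restrictions to $U$ have integer coefficients.

\begin{definition}
An additive polynomial $P(x)=\sum_{j=0}^m a_jx^{p^j}\in K[x]$ with $a_m\ne0$ is \emph{monic from $\Lambda$ to $\Lambda'$} on an open set $V$ if
\[
\Div(a_j)+\Lambda'\ge p^j\Lambda\quad\text{on }V
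\]
whenever $a_j\neq0$, with equality for $j=m$.
\end{definition}

Such a $P$ defines a map of abelian sheaves $\cO_V(\Lambda)\to\cO_V(\Lambda')$, and the condition is preserved by alterations. There are two examples of interest.
\begin{itemize}
\item The polynomial $x^{p^e}$ is monic from $\Lambda$ to $p^e\Lambda$.
\item If $e>0$ and $(p^e-1)\Lambda=\Div(h)$ on $V$, set $\Phi(x)=hx^{p^e}$. Then any $\Phi^n+r_1\Phi^{n-1}+\dots+r_n\,\mathrm{id}$ with $r_i\in\cO_W(V)$ is monic from $\Lambda$ to $\Lambda$.
\end{itemize}

\begin{lemma}[Approximate roots]\label{lem.roots}
Let $V_1,\dots,V_r\subseteq W$ be nonempty affine open sets such that $V_i\cup U\ne W$, the scheme $V_i\cap U$ is regular, and $P$ is monic from $\Lambda$ to $\Lambda'$ on $V_i$. Let $b_i\in\Gamma(V_i\cap U,\cO_W(\Lambda'))$. Then there is a $(U,p)$-alteration $\mu\colon W'\to W$ such that each $\mu^{-1}(V_i)$ is covered by open sets $V'$ with
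\[
b_i\in P\big(\Gamma(V'\cap U_{W'},\cO_{W'}(\Lambda))\big)+\Gamma(V',\cO_{W'}(\Lambda')).
\]
\end{lemma}

\begin{proof}
\emph{Step 1: charts.} Fix $V=V_i=\Spec R$ and $b=b_i$, and let $I\subseteq R$ be the ideal of $V\setminus U$. Choose a discrete valuation $v$ of $K$ centered at a point outside $V\cup U$. Since $W$ is separated, $v$ takes negative values on both $R$ and $A$.

Cover $V\cap U$ by finitely many principal open sets $D(s)$ of $U$ on which $\Lambda$ is principal. By separatedness, the ring $\cO_W(V\cap U)$ is generated by $R$ and $A$. Its unit ideal is generated by $I$, and also by the elements $s$. We may therefore write
\[
1=\sum_l c_ls_l ,
\]
where $c_l\in I$ and each $s_l\in A$ is a nonzero multiple of one of the elements $s$. We may also assume that $v(s_l)<0$ for all $l$. Indeed, choose $x\in A$ with $v(x)<0$, and split $s_l$ as $s_l(1+x^n)-s_lx^n$ with $n\gg0$.

The fractional ideal $\sum_l s_lR$ is trivial on $V\cap U$, so it extends to a coherent fractional ideal on $W$ which is trivial on $U$. Its blowup is an isomorphism over $U$. Over $V$, it is covered by the charts $\Spec R_l$, where $R_l=R[s_j/s_l: j]$. The part of $\Spec R_l$ lying over $U$ is $D(s_l)$, and $1/s_l=\sum_j c_js_j/s_l$ belongs to $IR_l$. Hence
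\[
s_l^{-1}\in R_l\qquad\text{and}\qquad R_l[s_l]=A[1/s_l].
\]

\emph{Step 2: one field extension for each chart.} Fix $l$, and put $s=s_l$ and $q=p^m=\deg P$. Let $\gamma\in K$ generate $\cO_W(\Lambda)$ on $D(s)$. Then $\gamma'=a_m\gamma^q$ generates $\cO_W(\Lambda')$ there, and
\[
\varphi(z)=\big(P(\gamma z)-b\big)/\gamma'
\]
is a monic polynomial of degree $q$ over $A[1/s]$. Since $s^{-1}$ vanishes on the complement of $D(s)$ in $\Spec R_l$, we can fix $N\ge0$ such that
\begin{equation}\label{eq.N}
\Div(\gamma's^{-N})+\Lambda'\ge0\quad\text{on the normalization of }\Spec R_l .
\end{equation}

Suppose that $L/K$ is a finite extension in which the integral closure $A_L$ of $A$ is \'etale over $A$. Let $R_L$ be the integral closure of $R_l$ in $L$. Extend $v$ to $L$ and rescale it to have value group $\bZ$. There are $u,u'\in R_L$ with $v(u)<0$ and $v(u')$ prime to $p$. For positive integers $k$ and $n$, set
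\[
\varepsilon=s^{-pN}u^{pk}u',\qquad \psi(z)=\varphi(z)^p-s^{-n(pq-1)}z-\varepsilon .
\]
The values of $v$ on the coefficients of $\psi+\varepsilon$ are bounded below independently of $k$ and $n$, because $v(s)<0$. Fix $k\gg0$. Then for every $n$, the Newton polygon of $\psi$ is the single segment from $(0,v(\varepsilon))$ to $(pq,0)$. As $v(\varepsilon)$ is prime to $p$, the polynomial $\psi$ is irreducible over $L$. Let $\zeta$ be a root and put $L'=L(\zeta)$, so that $[L':L]=pq$.

Now take $n\gg0$. The element $s^n\zeta$ has minimal polynomial
\[
s^{npq}\psi(z/s^n)=\big(s^{nq}\varphi(z/s^n)\big)^p-z-s^{npq}\varepsilon ,
\]
which is monic, has coefficients in $A_L$, and has derivative $-1$. Thus $A_{L'}$ is finite \'etale over $A_L$, and $\zeta\in A_{L'}[1/s]$.

The coefficients of $\psi$ lie in $s^cR_L$ for some $c\ge0$ independent of $n$. So $s^{-c}\zeta$ is integral over $R_L$. For $n\gg0$, it follows that
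\[
\big(s^N\varphi(\zeta)\big)^p=u^{pk}u'+s^{\,pN+c-n(pq-1)}\,(s^{-c}\zeta)
\]
is integral over $R_l$. Consider any alteration of $\Spec R_l$ whose function field contains $L'$. On it, $\gamma\zeta$ is a section of $\cO(\Lambda)$ over the preimage of $D(s)$, while by \eqref{eq.N}
\[
P(\gamma\zeta)-b=(\gamma's^{-N})\cdot s^N\varphi(\zeta)
\]
is a global section of $\cO(\Lambda')$.

\emph{Step 3: conclusion.} Starting from $L=K$, apply Step 2 successively to the finitely many charts arising from $V_1,\dots,V_r$. The resulting field has $p$-power degree over $K$ and is \'etale over $U$. Let $W'$ be the normalization in this field of the blowup of the product of the fractional ideals from Step 1. The preimages of the charts are the required open sets $V'$.
\end{proof}

\section{Killing top cohomology}

We keep $W$, $U$, $\Lambda$ and $\Lambda'$ as in the previous section, and treat two situations together.
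\begin{enumerate}
\item[(L)] \emph{The local case.} We are given an alteration $W\to B$ and a point $y\in B$ whose fiber $E$ is disjoint from $U$. Set $W_y=W\times_B\Spec\cO_{B,y}$ and $d=\dim\cO_{B,y}=\dim W_y$.
\item[(G)] \emph{The global case.} The scheme $W$ is proper of dimension $d\ge2$ over a field. Set $E=W_y=W$.
\end{enumerate}
In both cases write $H(W,\Lambda)=H^d_E(W_y,\cO_W(\Lambda))$. An alteration $W'\to W$ induces a pullback map $H(W,\Lambda)\to H(W',\Lambda)$.

\begin{proposition}[\'Etale equational lemma]\label{prop.kill}
Suppose that $P$ is monic from $\Lambda$ to $\Lambda'$ on an open set containing $W_y$, and that $\eta\in H(W,\Lambda)$ satisfies $P(\eta)=0$ in $H(W,\Lambda')$. Then $\eta$ pulls back to zero on some $(U,p)$-alteration of $W$.
\end{proposition}

\begin{proof}
If $d\geq2$, then $W\setminus U$ contains a closed point of codimension at least two. After blowing it up and normalizing, we may assume in this case that $W\setminus U$ has at least two closed points. Every point of $W$ then has a neighborhood $V$ with $V\cup U\neq W$.

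Let $j\colon U\to W$ be the inclusion, which is an affine morphism. On $W_y$, consider the sheaf of polar parts
\[
\mathcal Q(\Lambda)=j_*\cO_U(\Lambda)\big/\cO_W(\Lambda).
\]
We have $H^i_E(W_y,j_*\cO_U(\Lambda))=0$ for $i=d-1$ and $i=d$. In case (L) this is because $E\cap U=\emptyset$, and in case (G) it is because $U$ is affine and $d\ge2$. Therefore
\[
H(W,\Lambda)\cong H^{d-1}_E(W_y,\mathcal Q(\Lambda)),
\]
and similarly for $\Lambda'$, compatibly with $P$ and with $U$-alterations.

The map $P\colon\mathcal Q(\Lambda)\to\mathcal Q(\Lambda')$ is injective. Indeed, suppose that $\Div(x)+\Lambda$ has coefficient $\delta<0$ along a prime divisor. Along that divisor, $\Div(a_ix^{p^i})+\Lambda'$ has coefficient at least $p^i\delta$, with equality for $i=m$. So $\Div(P(x))+\Lambda'$ has coefficient $p^m\delta<0$.

We obtain an exact sequence of abelian sheaves in the Zariski topology of $W_y$,
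\[
0\to\mathcal Q(\Lambda)\xrightarrow{\ P\ }\mathcal Q(\Lambda')\to\mathcal C\to0 .
\]
Since $P(\eta)=0$, the class $\eta$ is the image of some $\theta\in H^{d-2}_E(W_y,\mathcal C)$. If $d\le1$, then $\eta=0$. Otherwise, as the sequence is functorial for $U$-alterations, it suffices to kill $\theta$.

Let $Z$ be the closure in $W$ of the singular locus of $U$, and let $\Sigma=(Z\setminus U)\cap W_y$. Since $Z$ has codimension at least two and $Z\setminus U$ is nowhere dense in $Z$, the closed set $\Sigma$ is empty or has dimension at most $d-3$. Let $\mathcal C_0\subseteq\mathcal C$ be the extension by zero of $\mathcal C|_{W_y\setminus\Sigma}$. Grothendieck's vanishing theorem for cohomology with supports gives $H^{d-2}_E(W_y,\mathcal C/\mathcal C_0)=0$. Hence $\theta$ comes from $\mathcal C_0$.

The nonzero stalks of $\mathcal C_0$ occur at points outside $U\cup Z$. Each germ at such a point is represented by some $b\in\Gamma(V\cap U,\cO_W(\Lambda'))$, where $V\subseteq W\setminus Z$ is an affine open set satisfying the hypotheses of Lemma \ref{lem.roots}. Thus $\mathcal C_0$ is the filtered union of the abelian subsheaves generated by finitely many such sections. On a Noetherian space, cohomology with supports commutes with filtered colimits. So $\theta$ comes from one of these subsheaves, say $\mathcal G$, generated by $b_1,\dots,b_r$.

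Let $\mu\colon W'\to W$ be the alteration of Lemma \ref{lem.roots}, and let $\mathcal C'$ be the corresponding cokernel on $W'_y$. Each $b_i$ vanishes in $\mathcal C'$, so the map $\mu^{-1}\mathcal G\to\mathcal C'$ is zero. Consequently $\theta$, and with it $\eta$, pulls back to zero.
\end{proof}

We now translate this into a statement about trace images.

\begin{proposition}\label{prop.shrink}
Let $B$ be normal, $U\subseteq B$ a nonempty affine open set, and $\rho\colon W\to B$ a $U$-alteration. Let $\Lambda$ be a $\bQ$-Cartier $\bQ$-divisor on $W$ which is integral on $U_W$. Let $M\subseteq\omega_B\otimes K(B)$ be a coherent subsheaf which contains $T(W/B,\Lambda)$ over $U$. Assume one of the following.
\begin{enumerate}
\item[(i)] $\Tr^e T(W/B,p^e\Lambda)\subseteq M$ for some $e\ge0$.
\item[(ii)] $\Lambda$ comes from a divisor on $B$ such that $(p^e-1)\Lambda$ is Cartier on $B$ for some $e>0$, and $M=\tau(\omega_B,\Lambda)$.
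\end{enumerate}
Then $T(W'/B,\Lambda)\subseteq M$ for some $(U,p)$-alteration $W'\to W$.
\end{proposition}

\begin{proof}
The hypotheses persist when $W$ is replaced by a $(U,p)$-alteration. By Noetherian induction, we may assume that no such replacement decreases the support of $(T(W/B,\Lambda)+M)/M$. Suppose that this support is nonempty, and let $y$ be one of its generic points. Then $y\notin U$, so we are in situation (L).

Set $\Omega=(\rho_*\omega_W[\Lambda])_y$, and let $N\subseteq\Omega$ be the preimage of $M_y$ under the trace. Then $\Omega/N$ has finite length. By Grothendieck duality and local duality, $H(W,\Lambda)$ is the Matlis dual of $\Omega$. Under this duality, pullback maps, including Frobenius, correspond to trace maps. The annihilator $N^\perp\subseteq H(W,\Lambda)$ of $N$ is dual to $\Omega/N$ and so has finite length.

In case (i), $N$ contains the image of $\Tr^e\colon(\rho_*\omega_W[p^e\Lambda])_y\to\Omega$. Hence $N^\perp$ is killed by $P(x)=x^{p^e}$.

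In case (ii), write $(p^e-1)\Lambda=\Div(h)$ near $y$. By (T1), the operator $\Tr^e(h\cdot-)$ preserves $M_y$, hence also $N$. Its dual $\Phi(x)=hx^{p^e}$ therefore preserves $N^\perp$. Given $\eta\in N^\perp$, the submodules generated by $\eta,\Phi(\eta),\dots,\Phi^n(\eta)$ stabilize as $n$ grows. So $\eta$ is killed by some $\Phi^n+r_1\Phi^{n-1}+\dots+r_n\,\mathrm{id}$ with $r_i\in\cO_{B,y}$.

In either case we may apply Proposition \ref{prop.kill} successively to finitely many generators of $N^\perp$. This gives a $(U,p)$-alteration $W'\to W$ such that $N^\perp\to H(W',\Lambda)$ is zero. Dually, $T(W'/B,\Lambda)_y\subseteq M_y$, which contradicts the minimality of the support.
\end{proof}

\section{Test ideals via \'etale covers}

We first deal with divisors, and then pass to arbitrary ideals by working on the normalized blowup.

\begin{lemma}\label{lem.divisors}
Let $B$ be normal, and let $U\subseteq B$ be a nonempty strongly $F$-regular affine open set. Let $\Lambda$ be a $\bQ$-Cartier $\bQ$-divisor on $B$ which is integral on $U$. For every $U$-alteration $W\to B$ there is a $(U,p)$-alteration $W'\to W$ with $T(W'/B,\Lambda)\subseteq\tau(\omega_B,\Lambda)$.
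\end{lemma}

\begin{proof}
First, $\tau(\omega_U,D)=\omega_U[D]$ for every integral $\bQ$-Cartier divisor $D$ on $U$. Indeed, a strongly $F$-regular ring splits from every finite extension. So for a finite alteration $\nu\colon U'\to U$, the map $\cO_U(D)\to\nu_*\cO_{U'}(D)$ splits over the regular locus, hence everywhere by reflexivity. Dually $T(U'/U,D)=\omega_U[D]$, and (T1) gives the assertion.

Choose $b$ such that $p^b\Lambda$ has Cartier index prime to $p$. By Proposition \ref{prop.shrink}(ii), we may assume that $T(W/B,p^b\Lambda)\subseteq\tau(\omega_B,p^b\Lambda)$. By (T1), Proposition \ref{prop.shrink}(i) now applies with $e=b$ and $M=\tau(\omega_B,\Lambda)$.
\end{proof}

\begin{theorem}\label{thm.main}
Let $U\subseteq X\setminus(\Supp\Delta\cup V(\ba))$ be a nonempty affine open set. If some $U$-alteration computes the test ideals of $(X,\Delta,\ba)$, then $U$ is strongly $F$-regular. Conversely, if $U$ is strongly $F$-regular, then some $(U,p)$-alteration computes them.
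\end{theorem}

\begin{proof}
The trace of a finite \'etale cover is surjective. So for a $U$-alteration, the left side of \eqref{eq.computes} restricts to $\cO_U$, and the first statement follows.

Assume now that $U$ is strongly $F$-regular. Since $\pi$ is an isomorphism over $U$, we may regard $U$ as an open subset of $Y$. Every $\Lambda_t$ restricts to the integral divisor $K_U$. We begin with a single exponent.

\begin{claim}\label{clm.one}
For every rational $t\ge0$ and every $U$-alteration $W\to Y$, there is a $(U,p)$-alteration $W'\to W$ with $T(W'/X,\Lambda_t)\subseteq\tau(X,\Delta,\ba^t)$.
\end{claim}

\begin{proof}[Proof of claim]
For $t=0$, apply Lemma \ref{lem.divisors} to $K_X+\Delta$ on $X$. For $t>0$, choose $e$ as in (T4). By Lemma \ref{lem.divisors} on $Y$, we may assume that $T(W/Y,p^e\Lambda_t)\subseteq\tau(\omega_Y,p^e\Lambda_t)$. Then
\[
\Tr^eT(W/X,p^e\Lambda_t)\subseteq\Tr^e\pi_*\tau(\omega_Y,p^e\Lambda_t)=\tau(X,\Delta,\ba^t).
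\]
The right side is trivial on $U$, so Proposition \ref{prop.shrink}(i) applies with $B=X$.
\end{proof}

For large exponents, no Frobenius is needed in (T4).

\begin{claim}\label{clm.large}
There is an integer $l\ge1$ such that $\pi_*\tau(\omega_Y,\Lambda_t)=\tau(X,\Delta,\ba^t)$ for all rational $t\ge l$.
\end{claim}

\begin{proof}[Proof of claim]
Let $n>0$ be such that $n(K_X+\Delta)$ is Cartier. For an integer $0\le i<n$ and a rational number $0\le s<1$, let $\mathcal N_{i,s}$ be the kernel of the surjection
\[
F_*\tau\big(\omega_Y,p(i\Lambda_0+sG)\big)\to\tau(\omega_Y,i\Lambda_0+sG).
\]
By (T3), only finitely many sheaves arise in this way. As $-G$ is $\pi$-ample, there is $l\geq1$ such that $R^1\pi_*(\mathcal N_{i,s}\otimes\cO_Y(-kG))=0$ for all $i$, all $s$ and all $k\ge l$.

Let $t\ge l$ be rational and let $e\ge0$. The kernel of $F_*\tau(\omega_Y,p^{e+1}\Lambda_t)\to\tau(\omega_Y,p^e\Lambda_t)$ is of the form $\mathcal N_{i,s}\otimes\cO_Y(-\lfloor p^et\rfloor G)$, twisted by the pullback of a line bundle on $X$. So this map remains surjective after applying $\pi_*$. Hence $\Tr^e\pi_*\tau(\omega_Y,p^e\Lambda_t)$ is independent of $e\geq 0$, and the claim follows from (T4).
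\end{proof}

We now construct $W$ in finitely many steps, starting from $Y$. First apply Lemma \ref{lem.divisors} on $Y$ to obtain
\[
T(W/Y,\Lambda_s)\subseteq\tau(\omega_Y,\Lambda_s)
\]
for $s=0$ and for the finitely many jumps $s\in(0,1)$ of the right side. The left side decreases with $s$, and both sides are twisted by $\cO_Y(-G)$ when $s$ increases by one. So the containment holds for all $s\ge0$. By Claim \ref{clm.large},
\begin{equation}\label{eq.goal}
T(W/X,\Lambda_t)\subseteq\tau(X,\Delta,\ba^t)
\end{equation}
holds for all rational $t\ge l$.

Next use Claim \ref{clm.one} to arrange that \eqref{eq.goal} also holds for $t=0$ and for the finitely many $F$-jumping numbers below $l$. It then holds at $0$ and at every $F$-jumping number. Between these values, the right side is constant and the left side decreases. Hence \eqref{eq.goal} holds for all real $t\ge0$. The reverse containment is (T2).
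\end{proof}

\begin{corollary}\label{cor.regular}
If $X$ is a variety over a perfect field of characteristic $p>0$, then the test ideals of $(X,\Delta,\ba)$ are computed by a regular separable alteration of $p$-power degree. One may require the preimage of a given proper closed subset of $X$ to be a simple normal crossings divisor.
\end{corollary}

\begin{proof}
Apply Theorem \ref{thm.main} with any regular affine $U$ avoiding $\Supp\Delta\cup V(\ba)$, to obtain $W\to X$. By \cite[Theorem 1.2.5]{Tem}, a variety over a perfect field has a regular separable alteration of $p$-power degree on which a given proper closed subset becomes a simple normal crossings divisor. Apply this to $W$. The trace images can only shrink, so by (T2) they do not change.
\end{proof}

\begin{question}
Suppose that $(X,\Delta,\ba)$ has a log resolution, and that its test ideals and multiplier ideals agree on an affine open set $U$, which may meet $V(\ba)$. Are the test ideals computed by an alteration whose Stein factorization is \'etale over $U$?
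\end{question}

\section{Open sets meeting a hypersurface}

In this section $X=\Spec R$ is regular, $\Delta=0$, and $U=D(f)$. We fix a nonzero $g\in R$ with $R/(g)$ reduced. Recall from \cite{BMS} that the ideals $(\mathfrak b^{\lceil tp^e\rceil})^{[1/p^e]}$ increase with $e$ and stabilize to $\tau(\mathfrak b^t)$. In particular $\tau(\mathfrak b^t)=\tau(\mathfrak b^{p^bt})^{[1/p^b]}$ and $\tau(g^{a/p^b})=(g^a)^{[1/p^b]}$.

Write $C(J)=(g^{p-1}J)^{[1/p]}$. By Fedder's criterion, $R_f/(g)$ is $F$-pure if and only if $C(R)$ is trivial on $U$. Since $C^e(R)=\tau(g^{1-1/p^e})$, this holds if and only if $\tau(g^t)$ is trivial on $U$ for all $t<1$.

Under this condition, the ideal $\bt$ of Theorem B exists. Indeed, if $f^c\in C(R)$, then $f^{2c}\in C(f^{pc})\subseteq C(f^{2c})$, and so $f^{2c+1}\in C^e(f^{p^e+2c})$ for every $e$. Thus every $C$-stable ideal containing a power of $f$ contains $f^{2c+1}$, and $\bt=\sum_{e\ge0}C^e(f^{2c+1})$. Note also that $g\in\bt$, because $C^e(gf^{2c+1})=(g)$ for $e\gg0$.

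We approximate $(g)$ by the ideals $\ba_N=(g,f^N)$, to which Theorem \ref{thm.main} applies.

\begin{lemma}\label{lem.truncate}
Suppose that $R_f/(g)$ is $F$-pure and that $t\in(0,1)$ is rational. Then for all $N\gg0$,
\[
\tau(\ba_N^t)=\begin{cases}\tau(g^t)&\text{if }t\notin\bZ[1/p],\\ (g^{a-1}\bt)^{[1/p^b]}&\text{if }t=a/p^b.\end{cases}
\]
\end{lemma}

\begin{proof}
Write $p^bt=m+s$, where $m\ge0$ is an integer, $0<s\le1$, and $(q-1)s\in\bZ$ for some power $q>1$ of $p$. Put $C_s(J)=(g^{(q-1)s}J)^{[1/q]}$. In the first case $s<1$, and we set $\bt_s=\tau(g^s)$. In the second case $s=1$, and we take $q=p$ and $\bt_s=\bt$. In both cases $\bt_s$ is $C_s$-stable and contains $\tau(g^s)$ and a power of $f$. We must show that $\tau(\ba_N^t)=(g^m\bt_s)^{[1/p^b]}$.

Set $n_e=\lceil sq^e\rceil=s(q^e-1)+1$. The ideal $\tau(\ba_N^{m+s})$ is the sum of the ideals
\[
J_{e,j}=\big(g^{mq^e+n_e-j}f^{Nj}\big)^{[1/q^e]},\qquad e\ge0,\quad 0\le j\le mq^e+n_e .
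\]
We bound them in three ranges, for $N\gg0$ independent of $e$ and $j$.
\begin{itemize}
\item If $j=0$, then $J_{e,0}\subseteq g^m\tau(g^s)\subseteq g^m\bt_s$.
\item If $1\le j\le n_e$, let $k\ge0$ be minimal with $j\le n_k$. Then $j\ge sq^{k-1}$, and so
\[
J_{e,j}=g^mC_s^{e-k}\Big(\big(g^{n_k-j}f^{Nj}\big)^{[1/q^k]}\Big)\subseteq g^mC_s^{e-k}\big(f^{\lfloor Ns/q\rfloor}\big)\subseteq g^m\bt_s .
\]
\item If $j>n_e$, then $J_{e,j}^{[1/p^b]}\subseteq(f^{\lfloor Ns/p^b\rfloor})\subseteq\tau(g^t)\subseteq(g^m\bt_s)^{[1/p^b]}$, since $\tau(g^t)$ is trivial on $U$.
\end{itemize}
This proves that $\tau(\ba_N^t)\subseteq(g^m\bt_s)^{[1/p^b]}$. If $s<1$, the right side is $\tau(g^t)$, and the reverse containment is clear. If $s=1$, then $\sum_eJ_{e,1}=g^m\sum_eC^e(f^N)$ contains $g^m\bt$ by the minimality of $\bt$.
\end{proof}

\begin{theorem}\label{thm.hyp}
Some $U$-alteration computes the test ideals of $g$ if and only if $R_f/(g)$ is $F$-pure and $(g^{a-1}\bt)^{[1/p^b]}=(g^a)^{[1/p^b]}$ for every $F$-jumping number $a/p^b\in(0,1)$. In that case the equality holds for all $a/p^b\in(0,1)$, and the alteration can be chosen of $p$-power degree.
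\end{theorem}

\begin{proof}
Write $T_W(\mathfrak b^t)$ for the left side of \eqref{eq.computes} for the triple $(X,0,\mathfrak b)$. Let $W$ be any $U$-alteration and let $t<1$. A prime divisor $D\subseteq W$ either meets $U_W$, in which case $\ord_D g\le1$, or satisfies $\ord_Df>0$. So for $N\gg0$, we have $\lfloor t\ord_Dg\rfloor=\lfloor t\ord_D\ba_N\rfloor$ for every $D$. If $W_N$ is the normalized blowup of $\ba_N\cO_W$, it follows from this and (T2) that
\[
T_W(g^t)\supseteq T_{W_N}(\ba_N^t)\supseteq\tau(\ba_N^t)\supseteq\tau(g^t).
\]
Suppose that $W$ computes the test ideals of $g$. Then these are all equalities. In particular $\tau(g^t)$ is trivial on $U$ for all $t<1$, so $R_f/(g)$ is $F$-pure. Lemma \ref{lem.truncate} then gives the stated equality for all $a/p^b\in(0,1)$.

Conversely, assume the stated conditions. By Lemma \ref{lem.truncate}, there is $N$ such that $\tau(\ba_N^t)=\tau(g^t)$ for $t=0$ and for each of the finitely many $F$-jumping numbers $t\in(0,1)$ of $g$. By Theorem \ref{thm.main}, some $(U,p)$-alteration $W$ computes the test ideals of $\ba_N$. For these values of $t$,
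\[
T_W(g^t)\subseteq T_W(\ba_N^t)=\tau(g^t).
\]
By monotonicity, $T_W(g^t)\subseteq\tau(g^t)$ for all $t\in[0,1)$. Both sides are multiplied by $g$ when $t$ increases by one, so this holds for all $t\ge0$. We conclude by (T2).
\end{proof}

\begin{example}\label{ex.curve}
Let $R=k[x,y]$ with $k$ algebraically closed, and let $g=x^p+y^{p+1}$. Then $g^{[1/p]}=(x,y)$. Suppose that an alteration computing the test ideals of $g$ is \'etale over the generic point of $V(g)$. Then it is a $U$-alteration for some $U=D(f)$ meeting $V(g)$.

Identify $R/(g)$ with its canonical module, so that $C$ induces the Frobenius trace. The image of $\bt$ is a nonzero submodule stable under the trace, so it contains the parameter test module. For a curve, this is the canonical module of the normalization, which here is the conductor. The value semigroup of $R/(g)$ is generated by $p$ and $p+1$ and has conductor $p(p-1)$, and $y$ has value $p$. Hence $y^{p-1}\in\bt$, and $\bt^{[1/p]}=R\neq g^{[1/p]}$. This contradicts Theorem \ref{thm.hyp}.
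\end{example}

\section{Subspaces of global sections}

Suppose now that $X$ is a projective variety over a perfect field. Fix a Cartier divisor $L$ and a rational number $t\ge0$, and set $\Lambda=\Lambda_t-\pi^*L$. By \cite[Section 8]{ST}, the space $P^0=P^0(X,\cO_X(L)\otimes\tau(X,\Delta,\ba^t))$ is
\[
P^0=\bigcap_{D\ge0}\ \bigcap_{e_0\geq0}\ \sum_{e\ge e_0}\Tr^eH^0\big(Y,\omega_Y[p^e\Lambda+D]\big)\subseteq H^0(X,\cO_X(L)),
\]
where $D$ runs over the effective divisors on $Y$. It is enough to use Cartier divisors $D$.

\begin{theorem}\label{thm.global}
Suppose that $\dim X\ge2$ and that $-\Lambda$ is ample. Let $U\subseteq X\setminus(\Supp\Delta\cup V(\ba))$ be a nonempty strongly $F$-regular affine open set. Then there is a $(U,p)$-alteration $W\to Y$ such that the trace maps $H^0(W,\omega_W[\Lambda])$ onto $P^0$.
\end{theorem}

\begin{proof}
We first check that $P^0\subseteq\Tr H^0(W,\omega_W[\Lambda])$ for every alteration $\mu\colon W\to Y$. Choose a $K(Y)$-linear section $\sigma$ of $\Tr_\mu$ at the generic point. Up to twists by line bundles on $Y$, there are only finitely many pairs of sheaves $\omega_Y[i\Lambda]$ and $\mu_*\omega_W[i\Lambda]$ with $i\in\bZ$. So there is a Cartier divisor $D\geq0$ with $\sigma(\omega_Y[i\Lambda+D])\subseteq\mu_*\omega_W[i\Lambda]$ for all $i$. Taking $i=p^e$, passing to global sections, and applying $\Tr^e\circ\Tr_\mu=\Tr_\mu\circ\Tr^e$ gives the containment.

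Next, the spaces $\Tr^eH^0(Y,\tau(\omega_Y,p^e\Lambda))$ decrease with $e$. Let $S$ be their stable value. We claim that $S\subseteq P^0$. Choose $b\geq0$ and $c>0$ with $p^b(p^c-1)\Lambda$ Cartier, and let $D\ge0$ be Cartier. By (T1) and (T3), the map
\[
\Tr^n\colon F^n_*\tau(\omega_Y,p^{b+n}\Lambda+D)\to\tau(\omega_Y,p^b\Lambda)
\]
is surjective for some $n$. Twist it by $\cO_Y((p^b-p^e)\Lambda)$, where $e\gg0$ and $e\equiv b\pmod c$. By Serre vanishing, it becomes surjective on global sections. Hence $S\subseteq\Tr^{e+n}H^0(Y,\omega_Y[p^{e+n}\Lambda+D])$ for infinitely many $e$, which proves the claim.

Now fix $e$ at which the stable value $S$ is attained. By Lemma \ref{lem.divisors}, there is a $(U,p)$-alteration $W\to Y$ with $T(W/Y,p^e\Lambda)\subseteq\tau(\omega_Y,p^e\Lambda)$. Let $N\subseteq H^0(W,\omega_W[\Lambda])$ be the preimage of $S$. Then $N$ contains $\Tr^eH^0(W,\omega_W[p^e\Lambda])$. By Serre duality, its annihilator $N^\perp\subseteq H^{\dim X}(W,\cO_W(\Lambda))$ is killed by the $e$-iterated Frobenius.

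Proposition \ref{prop.kill}, in situation (G), provides a $(U,p)$-alteration $W'\to W$ which kills a basis of $N^\perp$. Dually, $\Tr H^0(W',\omega_{W'}[\Lambda])\subseteq S\subseteq P^0$.
\end{proof}

\begin{remark}\label{rem.curves}
The dimension hypothesis is necessary. There are smooth projective curves $C$ with an ample line bundle $\mathcal L$ such that Frobenius is not injective on $H^1(C,\mathcal L^{-1})$ \cite{Tan}. For these, $P^0(C,\omega_C\otimes\mathcal L)\ne H^0(C,\omega_C\otimes\mathcal L)$.

On the other hand, by an argument of Mumford \cite{Mum}, the trace from any finite separable cover $\mu\colon C'\to C$ maps onto $H^0(C,\omega_C\otimes\mathcal L)$. Indeed, we may assume that $\mu$ is Galois. Then the pullback of $\mathcal E=\mu_*\cO_{C'}/\cO_C$ embeds in a trivial bundle, so $H^0(C,\mathcal E\otimes\mathcal L^{-1})=0$. Hence $H^1(C,\mathcal L^{-1})$ injects into $H^1(C',\mu^*\mathcal L^{-1})$.
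\end{remark}

\section{Examples on surfaces}

To conclude, we show that the remaining features of Theorem \ref{thm.main} cannot be improved in general. We begin with the affineness of $U$.

\begin{example}\label{ex.affine}
Let $X=\mathbb A^2$ over an algebraically closed field, and let $U=X\setminus\{0\}$. Take $\ba=(g,y^N)$, where $g=x^p+y^{p+1}$ and $N>p+1$, and choose $t$ with
\[
\frac1p+\frac1N<t<\frac1p+\frac1{p+1}.
\]
Since $g\in(x^p,y^p)$, we have $\ba^{\lceil tp^e\rceil}\subseteq(x^{p^e},y^{p^e})$ for $e\gg0$. So $\tau(\ba^t)\ne\cO_X$. The toric resolution of $g$ shows that its log canonical threshold is $\frac1p+\frac1{p+1}$, so $(X,\ba^t)$ is klt.

Suppose that an alteration $W\to X$ is finite \'etale over $U$. By purity of the branch locus, it is a birational morphism followed by a finite \'etale cover $X'\to X$. The pair $(X',\ba^t)$ is again klt, so the left side of \eqref{eq.computes} is $\cO_X$. Thus $W$ does not compute $\tau(\ba^t)$.
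\end{example}

For the last result, let $V$ be the $\bF_p$-span of independent variables $v_1,\dots,v_r$. Let $k_1$ be the perfect closure of $\bF_p(v_1,\dots,v_r)$, and set $k=k_1^{\GL(V)}$. The group $\Gamma=V\rtimes\GL(V)$ acts on $\widetilde X=\mathbb P^1_{k_1}\times\mathbb P^1_{k_1}$, where $v\in V$ acts by $(x,y)\mapsto(x+v,y+v)$ and $\GL(V)$ acts on the coefficients.

Let $X=\widetilde X/\Gamma$, a normal surface over the perfect field $k$. The quotient map is \'etale away from $(\infty,\infty)$, whose image we call $o$. The form $dx\wedge dy$ is invariant and has no zeros. We take $K_X$ to be its divisor and $\Delta=-K_X\geq0$, so that $\tau(X,\Delta)=\tau(\omega_X)$.

\begin{theorem}\label{thm.sharp}
If an alteration $W\to X$ computes $\tau(X,\Delta)$, then its degree is divisible by $p^r$, and $\GL_r(\bF_p)$ is a subquotient of the Galois group of the normal closure of $K(W)/K(X)$.
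\end{theorem}

\begin{proof}
After resolving singularities, we may assume that $W$ is regular. Let $R$ and $S$ be the strict henselizations of $X$ at $o$ and of $\widetilde X$ at $(\infty,\infty)$. Then $R=S^V$, and $S$ defines a $V$-torsor over the punctured spectrum $X^\circ$ of $R$. Let $W_R=W\times_X\Spec R$, with closed fiber $E$.

We claim that the pullback of this torsor to $W_R\setminus E$ extends to $W_R$. It is enough to treat the class $\alpha\in H^1(X^\circ,\bZ/p)$ defined by a homomorphism $V\to\bZ/p$. Its image in $H^1(X^\circ,\cO)=H^2_\fm(R)$ vanishes in $H^2_\fm(S)$. By hypothesis and (T1), $\omega_W$ and $\omega_{\widetilde X}$ have the same trace image in $\omega_X$. So by duality, the image of $\alpha$ also vanishes in $H^2_E(W_R,\cO)$. We have $H^1_E(W_R,\cO)=0$ by Lipman's vanishing theorem for resolutions of normal surfaces \cite[Section 2]{Lip}. The Artin--Schreier sequence then shows that $H^2_E(W_R,\bZ/p)$ injects into $H^2_E(W_R,\cO)$. Thus the obstruction to extending $\alpha$ vanishes, as claimed.

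Let $K=K(X)$. Extend the order of vanishing at $(\infty,\infty)$ to a valuation of a separable closure $K^s$, and let $I\subseteq D\subseteq\Gal(K^s/K)$ be its inertia and decomposition groups. On $K(\widetilde X)$ this valuation is $\Gamma$-invariant, with residue field $k_1(x/y)$. Hence $D$ maps onto $\Gamma$, and $I$ maps onto $V$.

Let $\Omega$ be the set of embeddings of $K(W)$ over $K$ into an algebraic closure of $K^s$. Each embedding induces a valuation of $K(W)$ centered on $W$ over $o$. By the claim, the torsor is unramified at that valuation. In other words, the stabilizer in $I$ of any element of $\Omega$ maps trivially to $V$. So every $I$-orbit in $\Omega$ has size divisible by $p^r$. It follows that $p^r$ divides $|\Omega|$, which divides the degree.

Finally, let $N$ be the kernel of the action of $D$ on $\Omega$. The commutator subgroup $[N,I]$ lies in $N\cap I$, so it maps trivially to $\Gamma$. Therefore the image of $N$ in $\Gamma$ centralizes $V$, and so is contained in $V$. Thus $D/N$, a subgroup of the Galois group of the normal closure, maps onto $\GL(V)$.
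\end{proof}

\begin{thebibliography}{CEMS18}

\bibitem[Ach17]{Ach} P.~Achinger, \emph{Wild ramification and $K(\pi,1)$ spaces}, Invent. Math. \textbf{210} (2017).

\bibitem[Aji26]{Ajit} R.~Ajit, \emph{Test ideals can be computed by boundaries}, with an appendix joint with D.~Apsley, arXiv:2610.38163.

\bibitem[Bha20]{Bha} B.~Bhatt, \emph{Cohen--Macaulayness of absolute integral closures}, arXiv:2008.08070.

\bibitem[BMP+24]{BMP} B.~Bhatt, L.~Ma, Z.~Patakfalvi, K.~Schwede, K.~Tucker, J.~Waldron and J.~Witaszek, \emph{Test ideals in mixed characteristic: a unified theory up to perturbation}, with an appendix by R.~Datta, arXiv:2401.00615.

\bibitem[BMS08]{BMS} M.~Blickle, M.~Musta\c{t}\u{a} and K.~E.~Smith, \emph{Discreteness and rationality of $F$-thresholds}, Michigan Math. J. \textbf{57} (2008).

\bibitem[BST15]{BST} M.~Blickle, K.~Schwede and K.~Tucker, \emph{$F$-singularities via alterations}, Amer. J. Math. \textbf{137} (2015).

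\bibitem[CEMS18]{CEMS} A.~Chiecchio, F.~Enescu, L.~E.~Miller and K.~Schwede, \emph{Test ideals in rings with finitely generated anti-canonical algebras}, J. Inst. Math. Jussieu \textbf{17} (2018).

\bibitem[HH92]{HH} M.~Hochster and C.~Huneke, \emph{Infinite integral extensions and big Cohen--Macaulay algebras}, Ann. of Math. \textbf{135} (1992).

\bibitem[HL07]{HL} C.~Huneke and G.~Lyubeznik, \emph{Absolute integral closure in positive characteristic}, Adv. Math. \textbf{210} (2007).

\bibitem[Ked05]{Ked} K.~S.~Kedlaya, \emph{More \'etale covers of affine spaces in positive characteristic}, J. Algebraic Geom. \textbf{14} (2005).

\bibitem[Lip78]{Lip} J.~Lipman, \emph{Desingularization of two-dimensional schemes}, Ann. of Math. \textbf{107} (1978).

\bibitem[Mum67]{Mum} D.~Mumford, \emph{Pathologies III}, Amer. J. Math. \textbf{89} (1967).

\bibitem[SS12]{SS} A.~Sannai and A.~K.~Singh, \emph{Galois extensions, plus closure, and maps on local cohomology}, Adv. Math. \textbf{229} (2012).

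\bibitem[Sch13]{Sch} P.~Scholze, \emph{$p$-adic Hodge theory for rigid-analytic varieties}, Forum Math. Pi \textbf{1} (2013).

\bibitem[ST14]{ST} K.~Schwede and K.~Tucker, \emph{Test ideals of non-principal ideals: computations, jumping numbers, alterations and division theorems}, J. Math. Pures Appl. \textbf{102} (2014); arXiv:1212.6956.

\bibitem[STZ12]{STZ} K.~Schwede, K.~Tucker and W.~Zhang, \emph{Test ideals via a single alteration and discreteness and rationality of $F$-jumping numbers}, Math. Res. Lett. \textbf{19} (2012).

\bibitem[Sin99]{Sin} A.~K.~Singh, \emph{Separable integral extensions and plus closure}, Manuscripta Math. \textbf{98} (1999).

\bibitem[Tan72]{Tan} H.~Tango, \emph{On the behavior of extensions of vector bundles under the Frobenius map}, Nagoya Math. J. \textbf{48} (1972).

\bibitem[Tem17]{Tem} M.~Temkin, \emph{Tame distillation and desingularization by $p$-alterations}, Ann. of Math. \textbf{186} (2017).

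\end{thebibliography}
\end{document}
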